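\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SAMP}{\textsf{SAMP}\xspace}
\newcommand{\COND}{\textsf{COND}\xspace}
\newcommand{\NACOND}{\textsf{NACOND}\xspace}
\newcommand{\ALG}{\textsc{Constrictor}\xspace}

\title{\textsc{Constrictor}: A Non-Adaptive Conditional Sampling Algorithm\\ for Tolerant Testing, Independence, and Histograms}
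\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation from non-adaptive conditional samples. An algorithm names all of its query sets in advance, and for each set receives a sample from the unknown distribution conditioned on that set.

Our main result is that the total variation distance between two unknown distributions on $[n]$ can be estimated to within $\ve$ using $O(\log n\cdot\log(1/\ve)/\ve^2)$ queries. The best previous bound was nearly linear in $n$, even for the distance to the uniform distribution. We show that this special case already requires $\Omega(\log n/\ve^2)$ queries. We also determine the complexity of two more problems. Testing independence on $[n]\times[n]$ takes $\tilde\Theta(\log^2 n/\ve^2)$ queries, with or without tolerance. Learning a distribution up to relabeling, which suffices to test every label-invariant property, takes $\tilde\Theta(\log^2 n/\ve^3)$ queries. For the non-adaptive model, these results answer questions of Kamath and Tzamos on tolerance and independence.

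All of our upper bounds come from one procedure, which halves the domain repeatedly at random. If it ignores every symbol that it sees only once, it recovers the masses of all the resulting sets with an error that does not grow with the number of halvings.
\end{abstract}

\section{Introduction}

With ordinary samples (the \SAMP model), most questions about a distribution on $[n]$ cost $n^{\Omega(1)}$ samples. The conditional sampling model of Chakraborty, Fischer, Goldhirsh, and Matsliah~\cite{CFGM16} and Canonne, Ron, and Servedio~\cite{CRS15} avoids this cost by letting the algorithm condition each sample on a set of its choice. The sets may depend on earlier answers (\COND), or they may have to be fixed in advance (\NACOND).

In \NACOND, testing whether two distributions are equal is now well understood. Acharya, Canonne, and Kamath~\cite{ACK18} proved that testing uniformity requires $\Omega(\log n)$ queries. Kamath and Tzamos~\cite{KT19} distinguished $p=q$ from $\dtv(p,q)\ge\ve$, for unknown $p$ and $q$, with $\tilde O(\log^{12}n/\ve^2)$ queries. The dependence on $n$ was reduced to $\tilde O(\log n)$ using one round of adaptivity~\cite{CCKM24}. Recently, Kamath~\cite{Kam26} showed that the non-adaptive complexity is $\tilde\Theta(\log n/\ve^2)$.

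These testers search for one set on which $p$ and $q$ have different conditional distributions. Such a set certifies that $p\ne q$, but its mass is unknown, so it does not reveal how far apart they are. This leaves three basic problems open.
\begin{itemize}
\item \textbf{Tolerant Testing:} Decide whether $p$ and $q$ are close or far. More generally, estimate $\dtv(p,q)$.
\item \textbf{Independence Testing:} Decide whether a joint distribution is a product distribution or far from every product distribution.
\item \textbf{Histogram Learning:} Learn $p$ up to a permutation of the domain. This yields the distance from $p$ to every label-invariant property.
\end{itemize}
The first two were posed as open problems in~\cite{KT19}. With adaptivity, the problems are cheap. Narayanan~\cite{Nar21} estimates the distance to a known distribution with $\tilde O(1/\ve^4)$ queries. For constant $\ve$, Adar, Fischer, and Levi~\cite{AFL25} estimate the distance between unknown distributions with $O(\log\log n)$ queries, and learn the histogram with $\tilde O(\log n)$ queries. Bhattacharyya and Chakraborty~\cite{BC18} study high-dimensional problems with adaptive subcube queries. The common method is to draw a symbol and then build queries around it, which a non-adaptive algorithm cannot do. To our knowledge, the best \NACOND bounds for all three problems were those inherited from \SAMP.

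\begin{question}
Can non-adaptive conditional samples measure distances with polylogarithmically many queries? If so, how many queries are needed?
\end{question}

\subsection{Results and Discussion}

We answer this question with nearly tight bounds for all three problems. Throughout, $0<\ve\le1/2$, and algorithms succeed with probability at least $2/3$. In the lower bounds, $n$ is sufficiently large and $\ve_0>0$ is an absolute constant.

\begin{theorem}[Non-Adaptive Distance Estimation]\label{thm:dist}
Given \NACOND access to unknown distributions $p,q$ on $[n]$, one can estimate $\dtv(p,q)$ to within $\pm\ve$ using
$O\big(\frac{\log n\cdot\log(1/\ve)}{\ve^2}\big)$ queries.
For $2^{-\sqrt{\log n}}\le\ve\le\ve_0$, this task requires $\Omega\big(\frac{\log n}{\ve^2}\big)$ queries, even if $q$ is known to be uniform.
\end{theorem}

\begin{theorem}[Non-Adaptive Independence Testing]\label{thm:ind}
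Given \NACOND access to $p$ on $[n_1]\times[n_2]$ with marginals $p_1,p_2$, one can estimate $\dtv(p,p_1\otimes p_2)$ to within $\pm\ve$ using
$O\big(\frac{\log n_1\log n_2\cdot\log^3(1/\ve)}{\ve^2}\big)$ queries.
For $\ve\le\ve_0$, distinguishing product distributions on $[n]\times[n]$ from distributions that are $\ve$-far from every product distribution requires
$\Omega\big(\frac{\log^2 n}{\ve^2\log((\log n)/\ve)}\big)$ queries.
\end{theorem}

Kamath and Tzamos asked in particular whether conditional samples make the cost of independence testing polynomial in the dimension. They do, even without adaptivity.

\begin{corollary}\label{cor:dim}
Given \NACOND access to $p$ on $[n]^d$, one can distinguish $p=p_1\otimes\dots\otimes p_d$ from $\dtv(p,p_1\otimes\dots\otimes p_d)\ge\ve$ using $\tilde O(d^3\log^2 n/\ve^2)$ queries.
\end{corollary}

\begin{theorem}[Non-Adaptive Histogram Learning]\label{thm:hist}
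Given \NACOND access to $p$ on $[n]$, one can output a distribution within total variation distance $\ve$ of a permutation of $p$ using $\tilde O(\log^2 n/\ve^3)$ queries. For $n^{-1/5}\le\ve\le\ve_0$, this task requires $\Omega(\log^2 n/\ve^3)$ queries.
\end{theorem}

\begin{table}[ht]\centering\small
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Problem} & \SAMP & \NACOND (this work) & \COND\\\hline
Distance to a known $q$ & $\Theta(n/\log n)$ \cite{VV11} & $\Theta(\log n)$ & $\Theta(1)$ \cite{Nar21}\\\hline
Distance to an unknown $q$ & $\Theta(n/\log n)$ \cite{VV11} & $\Theta(\log n)$ & $\tilde\Theta(\log\log n)$ \cite{AFL25,CCK24}\\\hline
Independence on $[n]\times[n]$ & $\Theta(n)$ \cite{ADK15} & $\tilde\Theta(\log^2 n)$ & $O(\log\log n)$, via \cite{AFL25}\\\hline
Histogram learning & $\Theta(n/\log n)$ \cite{VV11} & $\tilde\Theta(\log^2 n)$ & $\tilde\Theta(\log n)$ \cite{AFL25}\\\hline
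\end{tabular}
\caption{Query complexity for small constant $\ve$. The \COND entry for independence follows by applying the mass estimator of~\cite{AFL25} to $p$, $p_1$, and $p_2$ at samples from $p$.}
\label{tab}
\end{table}

Table~\ref{tab} compares the three models. In \SAMP, tolerance raises the cost of equivalence testing by a polynomial factor in $n$. Theorem~\ref{thm:dist} shows that in \NACOND it is almost free: our estimator is within a factor $O(\log(1/\ve))$ of the $\Omega(\log n/\ve^2)$ lower bound of~\cite{Kam26} for \emph{non-tolerant} equivalence testing. That lower bound uses two unknown distributions. Ours shows that distance estimation is just as hard when one of them is uniform.

Theorem~\ref{thm:ind} shows that independence is strictly harder than equivalence in \NACOND. Hence the reduction to equivalence testing considered in~\cite{KT19} cannot be carried out non-adaptively without losing a nearly logarithmic factor.

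\subsection{Techniques and Proof Ideas}

The algorithm has a short description.
\begin{quote}
Form a chain $[n]=S_0\supseteq S_1\supseteq\cdots$ by repeatedly discarding each symbol with probability $1/2$. Draw $m$ samples from each set. Estimate $p(S_{j+1})/p(S_j)$ by the fraction of samples from $S_j$ that lie in $S_{j+1}$, except that a symbol seen only once always counts as one half. Multiply these ratios to estimate $p(S_j)$.
\end{quote}
Random sets of all sizes appear in~\cite{ACK18,KT19}, and products of conditional probabilities are used to estimate masses in~\cite{CFGM16,CRS15}. A plain product has variance about $1/m$ in each of its $\log n$ factors, which leads to $\log^2 n$ queries. Our treatment of singletons avoids this loss. Light symbols are split almost evenly by the next halving, so sampling them adds only noise. Once singletons are ignored, each symbol causes significant error at only $O(\log m)$ levels, in proportion to its mass. The total squared error is then $O(\log m/m)$, \emph{for a chain of any length}. The true masses can be very irregular, so we measure this error in a Hellinger sense and use that the true and estimated masses are martingales.

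We then have estimates of $p(i)$ for the heavy symbols at each level. To add up their contributions we use the recursive estimator of Braverman and Ostrovsky~\cite{BO10}, which builds on the subsampling method of Indyk and Woodruff~\cite{IW05} for data streams. A streaming algorithm sees absolute frequencies, so the problem of unknown normalization does not arise there. For independence, we run one chain on the rows and one on the columns, and query all the resulting rectangles.

Our lower bounds use an unknown scale, as in~\cite{ACK18,Kam26}, and random sign perturbations, as in~\cite{Pan08}. Instead of hiding a single scale, we spread the mass over all scales. We simulate arbitrary query sets from independent Poisson counts whose base intensities sum to the number of queries in expectation. Each query may be normalized differently in this simulation. We use this freedom to hide the total mass of the heavy symbols.

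\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:alg} states the algorithm. Section~\ref{sec:dist} contains the main analysis and the distance estimator. Sections~\ref{sec:ind} and~\ref{sec:hist} treat independence and histograms. Section~\ref{sec:lb} proves the lower bounds, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

All domains have size at least $2$. We write $\U_n$ for the uniform distribution on $[n]$, $\dtv(p,q)=\frac12\|p-q\|_1$, and $\|\cdot\|$ for the Euclidean norm. The logarithm $\log$ has base $2$, and $A\lesssim B$ means $A=O(B)$ with an absolute constant. The notation $\tilde O(B)$ hides factors polylogarithmic in $B$.

\begin{definition}[\cite{CFGM16,KT19}]
For a nonempty set $S$, let $p_S$ be $p$ conditioned on $S$, or the uniform distribution on $S$ if $p(S)=0$. A \emph{query} to $S$ returns an independent sample from $p_S$. An \NACOND algorithm chooses all its query sets before seeing any answer.
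\end{definition}

For finite measures, let $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. We use the following standard facts.
\begin{itemize}
\item[(H1)] $H^2(\int P_u\,d\mu,\int P'_u\,d\mu)\le\int H^2(P_u,P'_u)\,d\mu$. Applying the same sub-Markov kernel to both measures does not increase $H^2$.
\item[(H2)] For probability measures, $\dtv\le H$ and $H^2\le\min\{2,\chi^2\}$, and $H^2$ is subadditive over products.
\item[(H3)] The laws of Poisson processes with finite intensities $\nu,\nu'$ satisfy $H^2\le H^2(\nu,\nu')$.
\item[(H4)] For $0\le t\le\lambda$, we have $H^2\big(\Poi(\lambda),\frac12\Poi(\lambda+t)+\frac12\Poi(\lambda-t)\big)\lesssim\min\{1,t^4/\lambda^2\}$. Indeed, the $\chi^2$-divergence of the mixture from $\Poi(\lambda)$ is $\cosh(t^2/\lambda)-1$.
\end{itemize}
We also use Doob's inequality $\Pr[\max_{j\le J}X_j\ge t]\le\E X_J/t$ for nonnegative submartingales. Finally, if $mX$ is binomial with parameters $m$ and $a$, then
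\begin{equation}\label{eq:binom}
\E(\sqrt X-\sqrt a)^2\le 1/m,
\end{equation}
since for $a>0$ the left side is at most $\mathrm{Var}(X)/a$.

\section{Algorithm}\label{sec:alg}

\ALG is given as Algorithm~\ref{alg}. Its only parameter is an integer $m\ge2$, and it makes $O(m\log n)$ non-adaptive queries.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Function{\ALG}{\NACOND oracle for $p$, parameter $m$}
\State Let $J=\lceil\log n\rceil+10$. Draw independent uniform $\sigma_0,\dots,\sigma_{J-1}\in\{-1,1\}^n$.
\State Let $S_0=[n]$ and $S_{j+1}=\{i\in S_j:\sigma_j(i)=1\}$.
\State For each $j<J$ with $S_j\neq\emptyset$, query $S_j$ a total of $m$ times.
\State Let $N_j(i)$ be the number of these answers equal to $i$ (zero if $S_j=\emptyset$). Let $\hat M_0=1$.
\For{$j=0$ to $J-1$}
\State Let $\hat\pi_j(i)=N_j(i)/m$ if $N_j(i)\ge2$, and $\hat\pi_j(i)=0$ otherwise.
\State Let $\hat x_j=\hat M_j\hat\pi_j$ and $\hat M_{j+1}=\hat M_j(1+\ip{\sigma_j}{\hat\pi_j})$.
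\EndFor
\State \Return $(\sigma_j,\hat x_j)_{j<J}$
\EndFunction
\end{algorithmic}
\caption{\ALG: a non-adaptive sketch of a distribution}
\label{alg}
\end{algorithm}

To estimate $\dtv(p,q)$, run \ALG on $p$ and on $q$ with the same signs, obtaining $\hat x_j$ and $\hat y_j$. Output
\begin{equation}\label{eq:est}
-\frac12\sum_{j<J}\sum_{i\in S_j}\sigma_j(i)\,|\hat x_j(i)-\hat y_j(i)|.
\end{equation}
This formula rests on the following identity, which is the recursion of~\cite{BO10} written out.

\begin{fact}\label{fact:id}
If $S_J=\emptyset$, then $-\sum_{j<J}2^j\sigma_j(i)\one\{i\in S_j\}=1$ for every $i$.
\end{fact}
\begin{proof}
If $S_L$ is the last set containing $i$, the left side is $2^L-(1+2+\dots+2^{L-1})$.
\end{proof}

\section{Analysis for Distance Estimation}\label{sec:dist}

The quantities being estimated are
\[
\pi_j=p_{S_j},\qquad M_j=2^jp(S_j),\qquad x_j=M_j\pi_j,
\]
where $\pi_j=0$ if $S_j=\emptyset$. Thus $x_j(i)=2^jp(i)\one\{i\in S_j\}$ and $M_{j+1}=M_j(1+\ip{\sigma_j}{\pi_j})$. Write $x_j=x_j^{\rm lo}+x_j^{\rm hi}$, where $x_j^{\rm lo}$ keeps the entries smaller than $1/m$. Put
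\[
\Delta_j=\Big(\sqrt{\hat M_j}-\sqrt{M_j}\Big)^2,\qquad \kappa=\frac{\log m}{m}.
\]
Let $\F_j$ be generated by $\sigma_0,\dots,\sigma_{j-1}$ and the samples from $S_0,\dots,S_j$. Then $\sigma_j$ is independent of $\F_j$. Hence $M_j$ and $\hat M_j$ are nonnegative martingales of mean $1$. Since $(\sqrt a-\sqrt b)^2$ is jointly convex, $\Delta_j$ is a submartingale.

All of our upper bounds use the following proposition.

\begin{proposition}\label{prop:main}
There is an absolute constant $C$ such that, with probability at least $0.99$, we have $S_J=\emptyset$ and the following hold for every $j<J$:
\begin{itemize}
\item[(a)] $\max_{l\le j}M_l\le C$ and $\max_{l\le j}\Delta_l\le C\kappa$;
\item[(b)] $\sum_{l\le j}\|x_l\|^2\le C$ and $\sum_{l\le j}\|\hat x_l-x_l\|^2\le C\kappa$;
\item[(c)] $\sum_{l\le j}\|x_l^{\rm lo}\|^2\le C/m$ and $\sum_{l\le j}\|x_l^{\rm hi}\|_1\le C\log m$.
\end{itemize}
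\end{proposition}

We call level $j$ \emph{good} if (a)--(c) hold for $j$. This event is in $\F_j$, and it implies that all earlier levels are good.

\subsection{The Error at One Level}

For a distribution $\pi$, define
\[
\psi(\pi)=\sum_i\pi(i)\min\{\pi(i),\,1-\pi(i),\,1/m\}.
\]

\begin{lemma}\label{lem:one}
Form $\hat\pi$ from $m$ samples of $\pi$ as in Algorithm~\ref{alg}, and let $\sigma$ be an independent uniform sign vector. Put $A=1+\ip\sigma\pi$ and $\hat A=1+\ip\sigma{\hat\pi}$. Then
\[
\E\|\hat\pi-\pi\|^2\lesssim\psi(\pi)\qquad\text{and}\qquad h(\pi):=\E\big(\sqrt{\hat A}-\sqrt A\big)^2\lesssim\psi(\pi).
\]
\end{lemma}

\begin{proof}
Let $N(i)$ be the number of samples equal to $i$. We consider two cases.

\emph{Case 1: $\pi(i)=1-\eta$ for some $i$ and some $\eta\le1/m$.} Then $\psi(\pi)\ge\eta/2$. Also,
$\E[1-\hat\pi(i)]=\eta+(1-\eta)\eta^{m-1}\le2\eta$.
Comparing both vectors with the point mass at $i$ gives $\E\|\hat\pi-\pi\|_1\le6\eta$. Both $\|\hat\pi-\pi\|^2$ and $(\sqrt{\hat A}-\sqrt A)^2\le|\hat A-A|$ are at most $\|\hat\pi-\pi\|_1$, so the lemma follows.

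\emph{Case 2: there is no such $i$.} Now $\psi(\pi)=\sum_i\min\{\pi(i)^2,\pi(i)/m\}\ge\|\pi\|^2/m$. Since $\hat\pi(i)^2\le2N(i)(N(i)-1)/m^2$, we have $\E(\hat\pi(i)-\pi(i))^2\le3\pi(i)^2$. We also have
\[
\E(\hat\pi(i)-\pi(i))^2\le\frac{2\,\mathrm{Var}\,N(i)+2\Pr[N(i)=1]}{m^2}\le\frac{4\pi(i)}m.
\]
This proves the first claim.

On the event $A\ge1/2$, we have $(\sqrt{\hat A}-\sqrt A)^2\le2(\hat A-A)^2$. The right side has expectation $2\E\|\hat\pi-\pi\|^2\lesssim\psi(\pi)$.

It remains to treat the event $B=\{A<1/2\}$, which depends only on $\sigma$. The second and fourth moments of $\ip\sigma\pi$ give $\Pr[B]\le\min\{4\|\pi\|^2,48\|\pi\|^4\}$. Let $\tilde A=1+\ip\sigma{N/m}$. Given $\sigma$, the variable $m\tilde A/2$ is binomial with parameters $m$ and $A/2$. By~\eqref{eq:binom},
\[
\E\big[(\sqrt{\tilde A}-\sqrt A)^2\one_B\big]\le\frac2m\Pr[B]\le\frac{8\|\pi\|^2}m.
\]
Next, condition on the samples, and suppose that $k$ symbols appear exactly once. If $k=0$, then $\hat A=\tilde A$. Otherwise, let $Z$ be the sum of the signs of these $k$ symbols. Then $\tilde A-\hat A=Z/m$ and $\hat A\ge1-\|\hat\pi\|_1=k/m$. Therefore $(\sqrt{\hat A}-\sqrt{\tilde A})^2\le Z^2/(km)$. Since $\E Z^4\le3k^2$, Cauchy--Schwarz gives
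\[
\E\big[(\sqrt{\hat A}-\sqrt{\tilde A})^2\one_B\big]\le\frac{\sqrt{3\Pr[B]}}m\le\frac{12\|\pi\|^2}m.
\]
So the contribution of $B$ to $h(\pi)$ is at most $40\|\pi\|^2/m\le40\psi(\pi)$.
\end{proof}

\subsection{The Error over All Levels}

The next lemma is the reason that the length of the chain does not matter. We set $\psi(0)=h(0)=0$.

\begin{lemma}\label{lem:sum}
$\sum_{j<J}\E[M_j\psi(\pi_j)]\lesssim\kappa$.
\end{lemma}

\begin{proof}
For $i$ with $p(i)>0$, let $\rho_j^i=p(S_j\setminus\{i\})/p(i)$. This process is independent of the signs of $i$. If $i\in S_j$, which has probability $2^{-j}$, then $M_j\pi_j(i)=2^jp(i)$ and $\pi_j(i)=1/(1+\rho_j^i)$. Hence
\[
\sum_j\E[M_j\psi(\pi_j)]\le\sum_ip(i)\,\E\sum_j\min\{1/\rho^i_j,\ \rho^i_j,\ 1/m\}.
\]
Fix $i$ and an integer $l$. Each step halves $\rho_j^i$ in conditional expectation. So, starting from its first visit to $[2^l,2^{l+1})$, the sum of its values has expectation at most $2^{l+2}$. The expected number of visits to this interval is therefore at most $4$. The inner expectation is thus at most
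$4\sum_{l\in\mathbb Z}\min\{2^{-l},2^{l+1},1/m\}\lesssim\kappa$.
\end{proof}

\begin{lemma}\label{lem:cal}
$\E\Delta_J\lesssim\kappa$.
\end{lemma}

\begin{proof}
The factors $A$ and $\hat A$ in Lemma~\ref{lem:one} have mean $1$, so $\E\sqrt{A\hat A}=1-h(\pi)/2$. Condition on the signs and samples of levels $0,\dots,j-1$. The expected value of $\Delta_{j+1}-\Delta_j$ is then exactly $(M_j\hat M_j)^{1/2}h(\pi_j)$.

Let $T$ be the first $j$ with $\hat M_j>4M_j$, or $J$ if there is none. By Lemmas~\ref{lem:one} and~\ref{lem:sum},
\[
\E\Delta_T\le2\sum_j\E[M_jh(\pi_j)]\lesssim\kappa.
\]
If $T<J$, then $\Delta_T\ge\hat M_T/4$, and so $\E[\Delta_J\mid\F_T]\le M_T+\hat M_T\le5\Delta_T$. Thus $\E\Delta_J\le5\E\Delta_T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We have $\Pr[S_J\ne\emptyset]\le2^{-10}$. Each of the constantly many bounds below holds with probability $1-10^{-4}$, for a suitable implied constant.

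Part (a) follows from Doob's inequality and Lemma~\ref{lem:cal}. In the same way, $\max_j\hat M_j\lesssim1$.

For (b), we use $\sqrt{1+t}\le1+t/2-t^2/12$ for $|t|\le1$. This gives
$\E[\sqrt{M_{j+1}}\mid\F_j]\le\sqrt{M_j}\,(1-\|\pi_j\|^2/12)$.
Summing over $j$ yields $\E\sum_j\sqrt{M_j}\|\pi_j\|^2\le12$, and the same argument applies to $\hat M_j$ and $\hat\pi_j$. By Markov's inequality and the bounds on the maxima,
\begin{equation}\label{eq:energy}
\sum_j\big(M_j\|\pi_j\|^2+\hat M_j\|\hat\pi_j\|^2\big)\lesssim1.
\end{equation}
Together with (a), this bounds $\sum_j\|x_j\|^2$. Next, write
\[
\hat x_j-x_j=\min\{M_j,\hat M_j\}(\hat\pi_j-\pi_j)+(\hat M_j-M_j)v_j,
\]
where $v_j=\hat\pi_j$ if $\hat M_j\ge M_j$, and $v_j=\pi_j$ otherwise. Since $(\hat M_j-M_j)^2\le4\Delta_j\max\{M_j,\hat M_j\}$,
\[
\|\hat x_j-x_j\|^2\le2M_j^2\|\hat\pi_j-\pi_j\|^2+8\Delta_j\big(M_j\|\pi_j\|^2+\hat M_j\|\hat\pi_j\|^2\big).
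\]
Lemmas~\ref{lem:one} and~\ref{lem:sum} and Markov's inequality give $\sum_jM_j\|\hat\pi_j-\pi_j\|^2\lesssim\kappa$. With (a) and~\eqref{eq:energy}, this proves (b).

For (c), note that
\[
\E\sum_j\|x_j^{\rm lo}\|^2=\sum_ip(i)\sum_{j<J:\,2^jp(i)<1/m}2^jp(i)\le\frac2m.
\]
By (a), all entries of all $x_j$ are at most a constant $C_0$. The expected sum of those entries that lie in $[1/m,C_0]$ is at most
$\sum_ip(i)\,|\{j:1/m\le2^jp(i)\le C_0\}|\lesssim\log m$.
Markov's inequality completes the proof.
\end{proof}

\subsection{Estimating the Distance}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dist}]
We prove a more general statement. Let $f_1,\dots,f_n$ be known functions on $[0,\infty)^2$ with $|f_i(a,b)-f_i(a',b')|\le|a-a'|+|b-b'|$. We estimate $F=\sum_if_i(p(i),q(i))$ by
\[
\hat F=-\sum_{j<J}\sum_{i\in S_j}2^j\sigma_j(i)\,f_i\big(2^{-j}\hat x_j(i),2^{-j}\hat y_j(i)\big).
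\]
The choice $f_i(a,b)=|a-b|/2$ gives~\eqref{eq:est}.

Let $y_j$ be the analogue of $x_j$ for $q$, and include the samples of both runs in $\F_j$. If $S_J=\emptyset$, then Fact~\ref{fact:id} gives $\hat F-F=-\sum_j\ip{\sigma_j}{e_j}$, where
\[
e_j(i)=2^j\one\{i\in S_j\}\Big(f_i\big(2^{-j}\hat x_j(i),2^{-j}\hat y_j(i)\big)-f_i(p(i),q(i))\Big).
\]
The vector $e_j$ is $\F_j$-measurable, and $\|e_j\|^2\le2\|\hat x_j-x_j\|^2+2\|\hat y_j-y_j\|^2$. Let $\alpha_j$ indicate that level $j$ is good in both runs. The terms $\alpha_j\ip{\sigma_j}{e_j}$ are martingale differences, so
\[
\E\Big(\sum_j\alpha_j\ip{\sigma_j}{e_j}\Big)^2=\E\sum_j\alpha_j\|e_j\|^2\le4C\kappa.
\]
With probability at least $0.98$, we have $S_J=\emptyset$ and $\alpha_j=1$ for all $j$. By Chebyshev's inequality, $|\hat F-F|\lesssim\sqrt\kappa$ with probability at least $0.9$. It suffices to take $m=\Theta(\log(1/\ve)/\ve^2)$.
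\end{proof}

\section{Analysis for Independence Testing}\label{sec:ind}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ind}]
We estimate
\[
1-\dtv(p,p_1\otimes p_2)=\sum_{r,c}\min\{p(r,c),p_1(r)p_2(c)\}.
\]

\emph{The estimator.} Run \ALG on $p_1$, answering a query $A$ by querying $A\times[n_2]$. Denote its signs by $\sigma_j$ and its sets by $A_0,\dots,A_{J_1}$, and keep the notation $M_j,\hat M_j,\Delta_j,x_j,\hat x_j$. Independently, run it on $p_2$, with signs $\tau_k$, sets $B_0,\dots,B_{J_2}$, and vectors $y_k,\hat y_k$. In addition, query each nonempty rectangle $A_j\times B_k$ with $j<J_1$ and $k<J_2$ a total of $m$ times. Let $\tilde\pi_{jk}$ be the ordinary empirical distribution of these samples, and let $\pi_{jk}=p_{A_j\times B_k}$. Altogether we make $O(m\log n_1\log n_2)$ non-adaptive queries.

For nonempty $A_j$, let $q^j$ be the column marginal of $p_{A_j\times[n_2]}$. The columns of the samples from $A_j\times B_k$ are samples from $q^j$ conditioned on $B_k$. We can therefore run \ALG on $q^j$, with signs $\tau_k$, at no further cost. Let $\hat R_{jk}$ be its estimate of $R_{jk}=2^kq^j(B_k)$. Define
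\[
z_{jk}=M_jR_{jk}\pi_{jk}=2^{j+k}p\,\one_{A_j\times B_k},\qquad
\hat z_{jk}=\hat M_j\hat R_{jk}\tilde\pi_{jk},
\]
both of which are zero for an empty rectangle. With minima taken entrywise, our estimate is
\[
\sum_{j,k}\big\langle\sigma_j\otimes\tau_k,\ \min\{\hat z_{jk},\hat x_j\otimes\hat y_k\}\big\rangle.
\]

\emph{Reduction to a sum of squares.} Suppose that both chains end in the empty set. Applying Fact~\ref{fact:id} in each coordinate shows that the error is $\sum_{j,k}\ip{\sigma_j\otimes\tau_k}{e_{jk}}$, where
\[
e_{jk}=\min\{\hat z_{jk},\hat x_j\otimes\hat y_k\}-\min\{z_{jk},x_j\otimes y_k\}.
\]
Let $\alpha_j$ and $\beta_k$ indicate the good levels of the runs on $p_1$ and $p_2$. Put $Y_{jk}=\alpha_j\beta_k\ip{\sigma_j\otimes\tau_k}{e_{jk}}$. With probability at least $0.98$, the error equals $\sum Y_{jk}$.

The array $\alpha_j\beta_ke_{jk}$ depends only on $\sigma_{<j}$, $\tau_{<k}$, and samples from sets determined by these signs. So if $j<j'$, the product $Y_{jk}Y_{j'k'}$ is linear in $\sigma_{j'}$, with coefficients independent of $\sigma_{j'}$. It therefore has mean zero. The same holds if $k<k'$. Thus $\E(\sum Y_{jk})^2=\E\sum\alpha_j\beta_k\|e_{jk}\|^2$. We will show that
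\begin{equation}\label{eq:2d}
\E\sum_{j,k}\alpha_j\beta_k\|e_{jk}\|^2\lesssim\kappa\log^2m.
\end{equation}
The theorem then follows from Chebyshev's inequality, with $m=\Theta(\log^3(1/\ve)/\ve^2)$.

\emph{Proof of~\eqref{eq:2d}.} Entrywise, $|e_{jk}|\le|\hat x_j\otimes\hat y_k-x_j\otimes y_k|+d_{jk}$, where
\[
d_{jk}=\big|\min\{\hat z_{jk},x_j\otimes y_k\}-\min\{z_{jk},x_j\otimes y_k\}\big|.
\]
The first term has norm at most $\|\hat x_j-x_j\|\|\hat y_k\|+\|x_j\|\|\hat y_k-y_k\|$. By Proposition~\ref{prop:main}(b), it contributes $O(\kappa)$. Since $d_{jk}\le x_j\otimes y_k$, parts (b) and (c) show that the cells with $x_j(r)<1/m$ or $y_k(c)<1/m$ contribute $O(1/m)$ through $d_{jk}$.

For the other cells, we use $|\min\{a,t\}-\min\{b,t\}|\le2\sqrt t\,|\sqrt a-\sqrt b|$. Put $\Delta'_{jk}=(\hat R_{jk}^{1/2}-R_{jk}^{1/2})^2$. Changing the three factors of $\hat z_{jk}$ one at a time, and using $\tilde\pi_{jk}\le1$, we obtain
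\[
d_{jk}(r,c)^2\le12\,x_j(r)y_k(c)\Big[\Delta_j\hat R_{jk}+M_j\Delta'_{jk}+M_jR_{jk}\big(\tilde\pi_{jk}(r,c)^{1/2}-\pi_{jk}(r,c)^{1/2}\big)^2\Big].
\]
Given the runs on $p_1$ and $p_2$, the last square has expectation at most $1/m$, by~\eqref{eq:binom}. By part (a), the expected contribution of these cells is therefore at most a constant times
\[
\E\sum_ja_j\sum_kb_kX_{jk},\quad\text{where}\quad
a_j=\alpha_j\|x_j^{\rm hi}\|_1,\quad b_k=\beta_k\|y_k^{\rm hi}\|_1,\quad
X_{jk}=\kappa\hat R_{jk}+\Delta'_{jk}+\frac{R_{jk}}m.
\]
By part (c), both $\sum_ja_j$ and $\sum_kb_k$ are always at most $C\log m$.

Condition on the run on $p_1$, and fix $j$ with $A_j\ne\emptyset$. Reveal the remaining randomness in order of $k$, so that at time $k$ we know $\tau_{<k}$ and all samples from column levels up to $k$. Then $b_k$ is adapted and $X_{jk}$ is a nonnegative submartingale. Lemma~\ref{lem:cal}, applied to $q^j$, gives $\E X_{jJ_2}\lesssim\kappa$. Hence
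\[
\E\sum_kb_kX_{jk}\le\E\Big[X_{jJ_2}\sum_kb_k\Big]\lesssim\kappa\log m.
\]
Multiplying by $a_j$ and summing over $j$ proves~\eqref{eq:2d}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Place the coordinates at the leaves of a binary tree of depth $\lceil\log d\rceil$. For an internal node $v$ with $s_v$ leaves below it, let $D_v$ be the distance between the marginal on those leaves and the product of the marginals at its two children. By the triangle inequality, $\dtv(p,p_1\otimes\dots\otimes p_d)\le\sum_vD_v$.

Put $\ve_v=\ve s_v/(d\lceil\log d\rceil)$, so that $\sum_v\ve_v\le\ve$. If $p$ is a product distribution, then every $D_v$ is $0$. In the far case, some $D_v\ge\ve_v$. Estimate each $D_v$ to within $\ve_v/3$, using the median of $O(\log d)$ runs of Theorem~\ref{thm:ind}. Each of the $d-1$ nodes costs $O((s_v\log n)^2\ve_v^{-2}\log^3(1/\ve_v)\log d)=\tilde O(d^2\log^2n/\ve^2)$ queries.
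\end{proof}

\section{Analysis for Histogram Learning}\label{sec:hist}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hist}]
Let $\#_p(t)=|\{i:p(i)>t\}|$. The $\ell_1$-distance between the sorted versions of $p$ and $q$ equals $\int_0^1|\#_p-\#_q|\,dt$, so we estimate $\#_p$.

Let $\delta=\ve/3$. Let $\phi_t(s)$ be $0$ for $s\le t$, be $1$ for $s\ge(1+\delta)t$, and be linear in between. The function $\Phi(t)=\sum_i\phi_t(p(i))$ satisfies $\int_0^\infty|\Phi-\#_p|\,dt\le\delta$. We claim that
\begin{equation}\label{eq:ramp}
\int_0^\infty t\,(\phi_t(a)-\phi_t(b))^2\,dt\le4(a-b)^2/\delta.
\end{equation}
To see this, let $a>b\ge0$. The integrand vanishes outside $[b/(1+\delta),a]$. If $a\le(1+\delta)b$, use $|\phi_t(a)-\phi_t(b)|\le(a-b)/(\delta t)$, and note that $\int dt/t\le2\delta$ over this interval. Otherwise, the interval has length at most $2(a-b)$, and the integrand is at most $a\le2(a-b)/\delta$.

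Run \ALG and set
\[
\hat\Phi(t)=-\sum_{j<J}\sum_{i\in S_j}2^j\sigma_j(i)\,\phi_t(2^{-j}\hat x_j(i)).
\]
Let $\alpha_j$ indicate the good levels. Put $e_{jt}(i)=2^j\big(\phi_t(2^{-j}\hat x_j(i))-\phi_t(2^{-j}x_j(i))\big)$ and $Y(t)=-\sum_j\alpha_j\ip{\sigma_j}{e_{jt}}$. With probability at least $0.99$, we have $\hat\Phi(t)-\Phi(t)=Y(t)$ for all $t$. As before, $\E Y(t)^2=\E\sum_j\alpha_j\|e_{jt}\|^2$. By~\eqref{eq:ramp} and Proposition~\ref{prop:main}(b), $\int t\,\E Y(t)^2\,dt\le4C\kappa/\delta$. Cauchy--Schwarz now gives
\[
\E\int_{\delta/n}^1|Y(t)|\,dt\le\sqrt{4C\kappa\ln(n/\delta)/\delta}.
\]
This is at most $\delta/100$ for some $m=\tilde O(\log n/\ve^3)$. So, with probability at least $0.98$, we have $\int_{\delta/n}^1|\hat\Phi-\#_p|\le2\delta$.

Output a distribution $q$ on $[n]$ that minimizes $\int_{\delta/n}^1|\hat\Phi-\#_q|$. Then $\int_{\delta/n}^1|\#_p-\#_q|\le4\delta$. The range $t<\delta/n$ adds at most $\delta$. The sorted distributions are therefore within total variation distance $5\delta/2\le\ve$.
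\end{proof}

\section{Lower Bounds}\label{sec:lb}

Each hard instance is obtained by normalizing a vector $w$ of random weights. Fix the random bits of the algorithm, and hence its nonempty query sets $T_1,\dots,T_Q$. All the bounds below are uniform in these sets. Let $\omega_1,\dots,\omega_Q$ be independent exponential variables of mean $1$, independent of $w$. Put
\[
\lambda_{si}=\frac{\omega_s\one\{i\in T_s\}}{|T_s|},\qquad\lambda_i=\sum_s\lambda_{si},\qquad W=\sum_i\lambda_i=\sum_s\omega_s.
\]
Note that $\E W=Q$.

\begin{lemma}\label{lem:poi}
Let $p$ be proportional to $w$, and let $g_1,\dots,g_Q$ be constants with $g_sw_i\ge1$ for all $s,i$. Given $\omega$ and $w$, draw independent counts
\[
N_{si}\sim\Poi\big(\lambda_{si}(g_sw_i-1)\big).
\]
The answers to the queries can be simulated from these counts by a procedure that depends on neither $w$ nor $g$. If all $g_s$ are equal, it suffices to know $\omega$ and the totals $N_i=\sum_sN_{si}$.
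\end{lemma}

\begin{proof}
For query $s$, give each $i\in T_s$ an independent Poisson clock of rate $g_sw_i/|T_s|$. The first symbol to ring has law $p_{T_s}$. Split each clock into a base clock of rate $1/|T_s|$ and an excess clock. The first base ring occurs at an exponential time $\omega_s$, at an independent uniform symbol of $T_s$. Let $N_{si}$ count the excess rings of $i$ before that time. If all these counts are zero, the answer is uniform on $T_s$. Otherwise, the times of these rings are independent and uniform on $[0,\omega_s]$, so the answer is $i$ with probability proportional to $N_{si}$.

If all $g_s$ are equal, split each $N_i$ multinomially, in proportion to the $\lambda_{si}$.
\end{proof}

An algorithm that distinguishes two laws of $w$ with constant advantage therefore forces $\E_\omega H^2=\Omega(1)$, where $H^2$ compares the two laws of the counts given $\omega$.

\subsection{Distance to Uniformity}

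We prove the lower bound in Theorem~\ref{thm:dist}.

\paragraph{The instances.}
Let $\theta=n^{-1/2}$ and $K=\ln(1/\theta)$. For $a\in[1,2]$, consider a Poisson process of pairs $(v,u)\in(0,\infty)\times[\theta,1]$ with intensity
\[
\frac aK\,\frac{e^{-uv}}v\,dv\,du.
\]
Independently for each $i$, let $w_i$ be $1$ plus the sum of the values $v$ in such a process. Then $\E w_i=1+a$ and $\mathrm{Var}\,w_i\lesssim\sqrt n$.

Let $\bar w$ be the average weight, so that $\dtv(p,\U_n)=1-\frac1n\sum_i\min\{w_i/\bar w,1\}$. By Chebyshev's inequality, with probability $0.99$,
\[
\dtv(p,\U_n)=1-\frac{G(a)}{1+a}+O(n^{-1/4}),\qquad\text{where } G(a)=\E\min\{w_i,1+a\}\ge1.
\]
We compare $a=1$ with $a=1+\delta$, where $\delta=21\ve$. A weight of the second kind is $w+X$, where $w$ is of the first kind and $X$ comes from an independent process with parameter $\delta$ in place of $a$. We have
\[
\min\{w+X,2+\delta\}\le\min\{w,2\}+\delta\one\{w>2\}+\min\{X,3\}.
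\]
The intensity of $v$ is at most $(a/K)\min\{v^{-1},v^{-2}\}$, and the integral of $\min\{v,3\}$ against this is $O(a/K)$. Thus $\E\min\{X,3\}\lesssim\delta/K$ and $\Pr[w>2]\le\E\min\{w-1,3\}\lesssim1/K$. So $G(1+\delta)\le G(1)+O(\delta/K)$, and for large $n$,
\[
\frac{G(1)}2-\frac{G(1+\delta)}{2+\delta}\ge\frac\delta6-O(\delta/K)\ge3\ve.
\]
Since $n^{-1/4}=o(\ve)$, an estimator of accuracy $\ve$ distinguishes the two values of $a$.

\paragraph{The choice of normalization.}
For $\Lambda>0$, define
\[
\ell(\Lambda)=\frac1K\int_\theta^1\frac{du}{\Lambda+u},\qquad\gamma(\Lambda)=\frac{\ell(\Lambda)}{1+a\ell(\Lambda)}.
\]
Both functions take values in $[0,1]$ and are $(1/K)$-Lipschitz in $\ln\Lambda$. We apply Lemma~\ref{lem:poi} with
\[
g_s=\frac6{1+a\,\ell(1/|T_s|)}\in[2,6].
\]
These constants may depend on $a$, because the simulation does not use them.

Fix $\omega$ and a symbol $i$ with $\lambda_i>0$. Put $\Lambda=\sum_s\lambda_{si}g_s\in[2\lambda_i,6\lambda_i]$, and let $r_s=\lambda_{si}g_s/\Lambda$ and $\rho=\Lambda/(\Lambda+u)$. The constant part of $w_i$ contributes $\Poi(\lambda_{si}(g_s-1))$ to $N_{si}$. Each point $(v,u)$ contributes a cluster of $\Poi(\Lambda v)$ arrivals, and each arrival goes to query $s$ with probability $r_s$. Integrating over $v$, clusters of size $k\ge1$ have intensity $\frac a{Kk}\rho^k\,du$. The vector $(N_{si})_s$ is therefore a fixed function of a Poisson process with two kinds of points:
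\begin{itemize}
\item single arrivals to query $s$, with intensity $\lambda_{si}\big(g_s(1+a\ell(\Lambda))-1\big)$;
\item clusters $(u,s_1,\dots,s_k)$ with $k\ge2$, with intensity $\frac a{Kk}\rho^kr_{s_1}\cdots r_{s_k}\,du$.
\end{itemize}
Call this finite intensity $\nu_a$, and let $I_i(a)=\int(\partial_a\ln\nu_a)^2\,d\nu_a$. By (H3) and Cauchy--Schwarz in $a$, symbol $i$ contributes at most $\delta^2\sup_aI_i(a)$ to $H^2$.

\paragraph{Bounding the information.}
Let $D_s=\gamma(\Lambda)-\gamma(1/|T_s|)$ and $\bar D=\sum_sr_sD_s$. Then $|D_s|\le|\ln(\Lambda|T_s|)|/K$. From $\partial_a\ln g_s=-\gamma(1/|T_s|)$ we get
\[
|\partial_a\ln\Lambda|\le1,\qquad\partial_a\ln r_s=D_s-\bar D,\qquad\partial_a\ln\big(g_s(1+a\ell(\Lambda))\big)=D_s+O(1/K).
\]
Since $g_s(1+a\ell(\Lambda))\in[2,18]$, the single arrivals contribute $O(\sum_s\lambda_{si}(D_s^2+K^{-2}))$ to $I_i(a)$.

For a cluster,
\[
\partial_a\ln\nu_a=1/a+k(1-\rho)\,\partial_a\ln\Lambda+\sum_{l\le k}(D_{s_l}-\bar D).
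\]
Its mean square over $s_1,\dots,s_k$ is at most $2+2k^2(1-\rho)^2+k\sum_sr_sD_s^2$. Using $\int_0^\infty\rho^k\,du=\Lambda/(k-1)$, we have
\[
\int_\theta^1\sum_{k\ge2}\frac{\rho^k}k\,du\le\Lambda,\qquad
\int_\theta^1(1-\rho)^2\sum_{k\ge2}k\rho^k\,du\le\int_0^\infty2\rho^2\,du=2\Lambda,\qquad
\int_\theta^1\sum_{k\ge2}\rho^k\,du\le\int_\theta^1\frac\Lambda u\,du=\Lambda K.
\]
Combining the two kinds of points gives, uniformly in $a$,
\[
I_i(a)\lesssim\frac{\lambda_i}K+\frac1{K^2}\sum_{s:\,i\in T_s}\lambda_{si}\ln^2(\lambda_i|T_s|).
\]
For $i\in T_s$, we have $\lambda_i|T_s|\ge\omega_s$, so $\ln^2(\lambda_i|T_s|)\le\ln^2\omega_s+\ln^2(e+\lambda_i|T_s|)$. The average of $\lambda_i|T_s|$ over $i\in T_s$ is at most $W$, and $\ln^2(e+t)$ is concave for $t\ge0$. Summing over $i$ and taking expectations, we obtain
\[
\E_\omega H^2\lesssim\delta^2\,\E\Big[\frac WK+\frac{\sum_s\omega_s\ln^2\omega_s+W\ln^2(e+W)}{K^2}\Big]\lesssim\ve^2Q\Big(\frac1K+\frac{\ln^2(e+Q)}{K^2}\Big).
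\]
The last step uses $\ln(e+W)\le\ln(e+Q)+W/Q$ and $\E W^3\lesssim Q^3$.

If $Q\le K/\ve^2$ and $\ve\ge2^{-\sqrt{\log n}}$, then $\ln^2(e+Q)\lesssim K$. The bound becomes $O(\ve^2Q/K)$, which forces $Q=\Omega(K/\ve^2)$. \qed

\subsection{Independence}

We prove the lower bound in Theorem~\ref{thm:ind}.

\paragraph{The instances.}
Let $K=\frac12\ln n$. Let $\varphi(u)=\frac2K\sin^2(\pi u/K)$ on $[0,K]$, and $\varphi(u)=0$ elsewhere. Define a random weight $a$ that has density $\varphi(\ln a)/a^2$ on $(1,\sqrt n)$, and otherwise equals $1$. We call it \emph{active} if $a>1$. This happens with probability at most $2/K$. Moreover, $\E[a\one\{a>1\}]=1$ and $\E a\le2$.

Draw independent weights $a_r$ for the rows and $b_c$ for the columns. In the first instance, $w_{rc}=a_rb_c$, which gives a product distribution $P$. In the second,
\[
w_{rc}=a_rb_c(1+\delta\zeta_{rc}),\qquad\delta=39\ve\le1/2.
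\]
Here $\zeta_{rc}$ is an independent uniform sign if both $r$ and $c$ are active, and $\zeta_{rc}=0$ otherwise.

We check that the second instance is far from every product distribution. By Chebyshev's inequality, with probability $1-o(1)$ the cells with both coordinates active have $P$-mass at least $1/6$. The perturbation $\delta\zeta P$ then has $\ell_1$-norm at least $\delta/6$. The marginals of $P$ have atoms of size at most $n^{-1/2}$, so each marginal of the perturbation has expected $\ell_1$-norm at most $\delta n^{-1/4}$. The same bound holds for the absolute value of its total mass. Hence $\dtv(p,p_1\otimes p_2)\ge\delta/13$ with probability $1-o(1)$. For every product distribution $q$, the triangle inequality gives $\dtv(p,p_1\otimes p_2)\le3\dtv(p,q)$. So $p$ is $\ve$-far from all of them.

\paragraph{Isolating large cells.}
Apply Lemma~\ref{lem:poi} with $g_s=2$, so that $N_{rc}\sim\Poi(\lambda_{rc}(2w_{rc}-1))$. Fix $\omega$. Let $\lambda_r=\sum_c\lambda_{rc}$, and ignore rows with $\lambda_r=0$. Put
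\[
\mu_{rc}=\lambda_{rc}b_c\one\{b_c>1\},\qquad L_r=2\lambda_r/K.
\]
The densities of the variables $\mu_{rc}$ on $(0,\infty)$ sum, over $c$, to at most $L_r/t^2$ at $t$.

Call row $r$ \emph{spiked} if $\mu_{rc}>Q\lambda_r$ for some $c$, and call the first such cell its \emph{spike}. In every spiked row, replace all counts other than that of the spike by zero. For $c'\ne c$, the count $N_{rc'}$ is independent of $b_c$ and has mean at most $8\lambda_{rc'}$. So in either instance, the replacement changes something with probability at most
\[
\sum_r\sum_c\Pr[\mu_{rc}>Q\lambda_r]\cdot8\lambda_r\le\frac{16W}{KQ}.
\]
The expectation of this over $\omega$ is $16/K=o(1)$. It therefore suffices to compare the modified counts. We also condition on $b$, which has the same law in both instances. The rows are then independent.

\paragraph{Rows that are not spiked.}
If $a_r=1$, the two instances agree on row $r$. If $a_r=a>1$, a perturbed cell has Poisson mean at least $a\mu_{rc}$ before the perturbation, and this mean is shifted by $\pm2\delta a\mu_{rc}$. By (H1), (H2), and (H4), the row contributes
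\[
H^2\lesssim\int_1^\infty\frac1{Ka^2}\min\Big\{1,\ \delta^4a^2\sum_c\mu_{rc}^2\Big\}\,da\lesssim\frac{\delta^2}K\Big(\sum_c\mu_{rc}^2\Big)^{1/2}.
\]
Split the cells according to whether $\mu_{rc}\le L_r$. Over the choice of $b$,
\[
\E\Big[\Big(\sum_c\mu_{rc}^2\Big)^{1/2}\one\{r\text{ not spiked}\}\Big]\le\Big(\int_0^{L_r}L_r\,dt\Big)^{1/2}+\int_{L_r}^{Q\lambda_r}\frac{L_r}t\,dt\lesssim\frac{\lambda_r\ln(QK)}K.
\]

\paragraph{Spiked rows.}
Only the count of the spike remains. Write $\mu=\mu_{rc}$ for this cell, and let $f$ and $\tilde f$ be the laws of $a_r$ and $a_r(1+\delta\zeta_{rc})$. Define the size-biased measures $f^*(da)=af(da)$ and $\tilde f^*(da)=a\tilde f(da)$. They have the same atom at $1$. In the variable $u=\ln a$, their continuous parts have densities
\[
\varphi(u)\qquad\text{and}\qquad\sum_{\pm}\frac{1\pm\delta}2\,\varphi\big(u-\ln(1\pm\delta)\big).
\]
The function $\sqrt\varphi$ is absolutely continuous, and its derivative has $L^2$-norm $\pi/K$. Both shifts have size at most $2\delta$. By (H1), $H^2(f^*,\tilde f^*)\lesssim\delta^2/K^2$.

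Let $\Pi$ and $\tilde\Pi$ be the two laws of the count. They arise from $f$ and $\tilde f$ by the same kernel, under which a value $a$ gives a nonzero count with probability at most $2\mu a$. So their restrictions to $\{1,2,\dots\}$ are the images of $2\mu f^*$ and $2\mu\tilde f^*$ under one sub-Markov kernel. These restrictions therefore have squared Hellinger distance $H_+^2\lesssim\mu\delta^2/K^2$.

If $\mu\le1/8$, then $\Pi(0),\tilde\Pi(0)\ge1/2$. The count $0$ then contributes at most $(\Pi(0)-\tilde\Pi(0))^2\le4H_+^2$, by Cauchy--Schwarz. If $\mu>1/8$, we use $a\ge1/2$ to get $H^2(\Pi,\tilde\Pi)\le H^2(f,\tilde f)\le2H^2(f^*,\tilde f^*)$. In both cases, $H^2(\Pi,\tilde\Pi)\lesssim\mu\delta^2/K^2$. Since $\E\sum_c\mu_{rc}=\lambda_r$, the expected contribution of the row is $O(\lambda_r\delta^2/K^2)$.

\medskip
Summing over both kinds of rows gives $\E H^2\lesssim\ve^2Q\ln(QK)/K^2$. This must be $\Omega(1)$, so $Q=\Omega\big(K^2/(\ve^2\ln(K/\ve))\big)$. \qed

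\subsection{Histograms}

We prove the lower bound in Theorem~\ref{thm:hist} by Assouad's method. Let $K=\frac12\ln n$, $\delta=100\ve\le1/4$, and $D=\lfloor K/(4\delta)\rfloor$. For $l\in[D]$, let $v_l=(1+4\delta)^l\le\sqrt n$.

For $z\in\{0,1\}^D$, define a law $\nu_z$ as follows. If $z_l=0$, put mass $1/(Dv_l)$ at $v_l$. If $z_l=1$, split this mass equally between $(1-\delta)v_l$ and $(1+\delta)v_l$. These masses sum to at most $1/(4\delta D)<1$, and we put the remainder at $1$. The mean $\mu\in[1,2]$ does not depend on $z$. Choose $z$ uniformly, and draw the weights $w_i$ independently from $\nu_z$.

Let $\dw$ be the Wasserstein distance on the line, which is the $L^1$-distance between distribution functions. The intervals $[(1-\delta)v_l,(1+\delta)v_l]$ are disjoint, so $\dw(\nu_z,\nu_{z'})=\delta\|z-z'\|_1/D$. Since $\Pr[w_i>t]\le2/t$, the expected distance from $\nu_z$ to the empirical law of the weights is at most
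\[
\int_0^{2\sqrt n}\sqrt{2/(tn)}\,dt=4n^{-1/4}=o(\ve).
\]
Rescaling the weights to $n\mu p(i)$ moves their empirical law by $|\bar w-\mu|$, which is at most this distance.

Let $q$ be the output of a successful learner. The empirical laws of $n\mu q(i)$ and $n\mu p(i)$ are within $2\mu\ve\le4\ve$ of each other. So with probability at least $0.66$, the former is within $5\ve$ of $\nu_z$. The nearest $\nu_{\hat z}$ then satisfies $\|\hat z-z\|_1\le D/10$. Hence $\E\|\hat z-z\|_1\le0.44D$.

Now apply Lemma~\ref{lem:poi} with $g_s=2$. By (H1), (H2), and (H4), flipping $z_l$ changes the joint law of $\omega$ and the counts by squared Hellinger distance at most
\[
H_l^2\lesssim\E\sum_i\frac1{Dv_l}\min\{1,(\delta^2\lambda_iv_l)^2\},
\]
for any values of the other bits. Summing two geometric series gives $\sum_lv_l^{-1}\min\{1,(tv_l)^2\}\lesssim t/\delta$. Thus $\sum_lH_l^2\lesssim\delta Q/D$. Any guess of $z_l$ errs with probability at least $(1-H_l)/2$. The average of the $H_l$ must therefore be at least $0.12$. It follows that $\delta Q/D^2=\Omega(1)$, that is, $Q=\Omega(\log^2n/\ve^3)$. \qed

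\section{Open Problems}\label{sec:open}

Small gaps remain between our bounds. We do not know whether the factor $\log(1/\ve)$ in Theorem~\ref{thm:dist} is necessary. For constant $\ve$, the complexity of independence testing lies between $\log^2n/\log\log n$ and $\log^2n$. The lower bounds in Theorems~\ref{thm:dist} and~\ref{thm:hist} also leave out very small values of $\ve$.

Corollary~\ref{cor:dim} treats the nodes of its tree separately, and we do not expect its dependence on $d$ to be optimal. What is the right exponent?

Finally, Theorem~\ref{thm:hist} tests every label-invariant property with $\tilde O(\log^2n)$ queries for constant $\ve$, but its lower bound applies only to learning. It would be interesting to characterize the label-invariant properties that, like uniformity, can be tested with $O(\log n)$ non-adaptive queries.

\end{document}
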